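\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\newcommand{\Mc}{{\cal M}}
\begin{document}

\title{On the $Z^{\prime}$ mass and width from hard photons when the beam spectrum and the detector resolution are unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The process $e^+e^-\to\gamma f\bar f$ is considered for a $Z^{\prime}$ lighter than the collider energy. The complex pole $M-i\Gamma/2$ is obtained, up to an explicitly bounded remainder, by averaging the measured $f\bar f$ mass with a complex weight that depends only on the photon energy. The relation holds at tree level, with all interference terms, for any beam spectrum and for resolution functions of unknown shape, provided that the measured pair mass is on average proportional to the true one. Under the same conditions the photon spectrum alone does not determine the width.
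\end{abstract}

\section{Introduction}

Many extensions of the standard model (SM) contain a new neutral gauge boson $Z^{\prime}$. If its mass $M$ is below the energy $\sqrt s$ of a lepton collider, photon emission brings the collision back to the resonance \cite{APE,FRE,KAR}. Almeida {\it et al.} \cite{ALM} proposed to read $M$ and the width $\Gamma$ from the energy spectrum of a single hard photon, so that no run at $\sqrt s=M$ would be needed. In their simulation the photon peak was much less distorted than the peak in the fermion pair mass.

The photon peak, however, is the $Z^{\prime}$ line folded with the calorimeter response, the beam energy spread, beamstrahlung and further initial-state radiation (ISR). Recent studies point to large distortions from multiple radiation \cite{ZAR,ASA} and from beamstrahlung \cite{CIP}. The established remedy is to model these effects. Photon spectra are compared with simulated templates, with the luminosity spectrum as a systematic uncertainty \cite{KAL}. The latest methods for fitting narrow interfering resonances take the resolution as an input \cite{REB,XIA}. A resonance scan also requires the beam spectrum to be known \cite{FRE,CAS}. In each case an error in the assumed response becomes an error in the fitted line shape.

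In this letter we show that $M$ and $\Gamma$ can be measured at a fixed energy without a model of the beam spectrum, of the resolution functions, or of the interference with the SM. The information is taken from the correlation between the photon energy and the pair mass. To our knowledge no determination with these properties has been given before.

\section{The Model}

We consider
\begin{equation}
e^+e^-\longrightarrow \gamma\, f\bar f+X, \label{proc}
\end{equation}
where $f$ is a muon or a light quark and $X$ is any number of additional ISR photons, at any angles. Fermion masses are neglected. The $Z^{\prime}$ has arbitrary vector and axial couplings, and its propagator has a pole at $\Mc^2$, with
\begin{equation}
\Mc=M-i\Gamma/2 .
\end{equation}
The $Z$ pole $\Mc_Z$ is defined in the same way. We keep the tree diagrams with $s$-channel $\gamma$, $Z$ and $Z^{\prime}$ exchange in which the hard photon is attached to either fermion line and the photons of $X$ to the electron line. For empty $X$ these are the twelve diagrams of ref.~\cite{ALM}. Beam spread, beamstrahlung and unresolved ISR are described by an arbitrary distribution of the incoming momenta.

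Let $P$ be the momentum of the $\gamma f\bar f$ system and $k=E\ell$, with $\ell=(1,\hat k)$, that of the hard photon. The true pair mass $m$ is given by
\begin{equation}
m^2=P^2-2E\,P\cdot\ell . \label{kin}
\end{equation}
For $P=(\sqrt s,\vec 0)$ this is the relation used in ref.~\cite{ALM}. Here $P$ is unknown and changes from event to event.

Each event provides a measured photon energy $x$ and a measured pair mass $y$. We use a window $|x-x_0|\le w$ around the photon peak, and call $D$ the half-disc $|x-x_0|\le w$, ${\rm Im}\,x\ge0$ of the complex plane. We make three assumptions.

(a) The calorimeter has gain, sampling and noise fluctuations,
\begin{equation}
x=\alpha E+\beta\sqrt E+\nu ,\qquad \alpha>0 . \label{cal}
\end{equation}
The joint distribution of $(\alpha,\beta,\nu)$ is independent of $E$ and otherwise arbitrary. It need not be Gaussian or unbiased. We denote by $\lambda$ all the variables other than $m$: the incoming momenta and polarizations, the momenta in $X$, the direction $\hat k$, the decay angles $(\vartheta,\varphi)$ in the pair rest frame, and $(\alpha,\beta,\nu)$. The cuts and the efficiency may be any function of $\lambda$ that keeps the hard photon away from the beams and from the final fermions. All these unknown distributions are collected in a measure $dL(\lambda)$.

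(b) At fixed $m$ and $\lambda$ the mean of $y$ is $c\,m$, with a constant $c>0$. The shape of the distribution of $y$ is arbitrary and may depend on $m$ and $\lambda$. Hadronization and additional final-state radiation are regarded as part of the measurement of $y$.

(c) We count as signal the values of $\lambda$ for which the window is physical and away from the $Z$. Precisely, $\nu<x_0-w$, $m^2>0$ throughout the window, and the function $m(x)$ defined by (\ref{kin}) and (\ref{cal}) does not take the value $\Mc_Z$ on $D$. All other events are background, including other SM processes and collisions with a very large energy loss. The density $A_0(x)$ of the background and its $y$-weighted density $A_1(x)$ are unknown functions, holomorphic on $D$. Polynomials and exponentials are special cases.

Several ingredients of the method are known. Kotlarski \cite{KOT} showed that two measurements with independent errors determine the distribution of the measured quantity. Schennach \cite{SCH} showed, using the ratio $\langle y\,e^{i\omega x}\rangle/\langle e^{i\omega x}\rangle$, that one of the two errors need only have zero conditional mean. This is the closest earlier result. It concerns a complete sample in which the other error is additive and independent of the measured quantity. In process (\ref{proc}) the cross section correlates $m$ with the energy loss, the resolution depends on the energy, there is background, and only a window is available.

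The description of a Lorentzian by one complex parameter is developed in refs.~\cite{MCC,OKA}. Ref.~\cite{REB} uses the fact that a resonance and its interference terms share one simple pole. The suppression of an unknown part of a contour by a power of an analytic function is due to Carleman \cite{CAR}. In $Z^{\prime}$ searches, the recoil and pair masses have been used together to define selection windows \cite{CHE}.

\section{Results}

Choose an energy $b>0$ and an integer $n\ge1$. Give each event in the window the weight $\Phi(x)^n$, where
\begin{equation}
\Phi(x)=\frac{1}{1-i(x-x_0)/b},
\end{equation}
and give weight zero to the other events. Define the event averages $S_0=\langle\Phi^n\rangle$ and $S_1=\langle y\,\Phi^n\rangle$. Our main result is that, under assumptions (a)--(c),
\begin{equation}
\boxed{\;\left|\frac{S_1}{c\,S_0}-\Big(M-\frac{i\Gamma}{2}\Big)\right|\le\frac{K\rho^{\,n}}{|S_0|},\qquad \rho=\frac{b}{\sqrt{b^2+w^2}}<1 .\;} \label{main}
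\end{equation}
The constant $K$, given in (\ref{K}) below, is independent of $n$ and $b$, and $S_0$ is measured. The beam spectrum, the resolutions, the couplings and the background affect only the remainder. Since $c$ is real, the phase of $S_1/S_0$ gives $\Gamma/M$ even if the mass scale is not calibrated.

To derive (\ref{main}), we first locate the singularities of the cross section in $m$ at fixed $\lambda$. By (\ref{kin}), $k$ and $Q=P-k$ are linear functions of $m^2$. Let $e_1,e_2$ be orthonormal spacelike vectors orthogonal to $P$ and $\ell$. The final fermion momenta are
\begin{equation}
p_\pm=\frac Q2\pm\frac{\cos\vartheta}{2}\Big(Q-\frac{m^2\,\ell}{P\cdot\ell}\Big)\pm\frac{m\sin\vartheta}{2}\,(e_1\cos\varphi+e_2\sin\varphi).
\end{equation}
All momenta are thus polynomials in $m$, and so are the traces in the squared matrix element. The photon phase space,
\begin{equation}
\frac{d^3k}{2E}=\frac{m\,(P^2-m^2)}{4(P\cdot\ell)^2}\,dm\,d\Omega_{\hat k},
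\end{equation}
is also polynomial, and the two-body phase space of the pair does not depend on $m$.

The denominators that depend on $m$ are of three kinds.
\begin{itemize}
\item Electron propagators give $(p_i-k_X-k)^2$, where $p_i$ is an incoming momentum and $k_X$ is a sum of momenta of $X$. They are real linear functions of $m^2$, negative in the physical region.
\item Final fermion propagators give $(p_\pm+k)^2=(1\pm\cos\vartheta)(P^2-m^2)/2$.
\item Boson propagators give $m^2$, $m^2-\Mc_Z^2$ or $m^2-\Mc^2$ in the amplitude, and $m^2$, $m^2-\Mc_Z^{*2}$ or $m^2-\Mc^{*2}$ in its conjugate.
\end{itemize}
The differential cross section $F_\lambda(m)$ is therefore a rational function of $m$. In the quadrant ${\rm Re}\,m>0$, ${\rm Im}\,m<0$ one has ${\rm Im}\,m^2<0$, so its only possible singularities there are simple poles at $\Mc_Z$ and $\Mc$. Interference changes the residues but not the positions of these poles.

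Next we pass from $m$ to $x$. Equation (\ref{cal}) gives
\begin{equation}
\sqrt E=\frac{-\beta+\sqrt{\beta^2+4\alpha(x-\nu)}}{2\alpha}.
\end{equation}
On $D$ the real part of the radicand exceeds $\beta^2$, so the real part of its square root exceeds $|\beta|$. Hence $\sqrt E$ is holomorphic, its real part is positive, and its imaginary part has the sign of ${\rm Im}\,x$. For ${\rm Im}\,x>0$ it follows that ${\rm Im}\,E>0$ and, by (\ref{kin}), that ${\rm Im}\,m^2<0$. On the window $m^2>0$ by (c). Thus $m(x)$ is holomorphic on $D$. It maps the window into the physical region and the rest of $D$ into the quadrant above, avoiding $\Mc_Z$.

The density of $x$ at fixed $\lambda$ is $-F_\lambda(m(x))\,m'(x)$. Multiplying it by $m(x)-\Mc$ removes the only remaining pole, so that
\begin{equation}
h_\lambda(x)=-\big[m(x)-\Mc\big]\,F_\lambda(m(x))\,m'(x)
\end{equation}
is holomorphic on $D$ for every signal value of $\lambda$. The position of the pole in $x$ varies with the energy loss and with the calorimeter fluctuations, but the same constant $\Mc$ cancels it in all cases.

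By (b) we may replace $y$ by $c\,m$ in the signal contribution to $S_1$. With densities normalized per event and $h_A=A_1/c-\Mc A_0$, we obtain
\begin{equation}
\frac{S_1}{c}-\Mc S_0=\int dL(\lambda)\int_{x_0-w}^{x_0+w}\! h_\lambda\Phi^n\,dx+\int_{x_0-w}^{x_0+w}\! h_A\Phi^n\,dx .
\end{equation}
The pole of $\Phi$, at $x_1=x_0-ib$, is outside $D$. By Cauchy's theorem each integral over the window can be moved to the semicircle ${\cal C}$ that bounds $D$. There
\begin{equation}
|x-x_1|^2=w^2+b^2+2b\,{\rm Im}\,x\ge w^2+b^2,
\end{equation}
so that $|\Phi|=b/|x-x_1|\le\rho$. This proves (\ref{main}), with
\begin{equation}
K=\int_{\cal C}|dx|\,\Big[\,|h_A(x)|+\int dL(\lambda)\,|h_\lambda(x)|\,\Big]. \label{K}
\end{equation}
This constant is finite, for example, when the signal values of $\lambda$ form a compact set.

The remainder can be made arbitrarily small unless the observed spectrum $p(x)$, peak included, continues analytically into the segment $U\subset D$ defined by ${\rm Im}\,x>0$, $|x-x_1|<b/\rho$. Indeed, for $\zeta$ near $x_1$,
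\begin{equation}
\int_{x_0-w}^{x_0+w}\frac{p(x)\,dx}{x-\zeta}=\sum_{n\ge1}\frac{S_0(n)}{(ib)^n}\,(\zeta-x_1)^{n-1}.
\end{equation}
If $\limsup|S_0(n)|^{1/n}\le\rho$, the series continues the integral from the lower half-plane into $U$. The jump of the integral across the window is $2\pi i\,p$, so $p$ is then the boundary value of a function holomorphic in $U$. Otherwise the right side of (\ref{main}) tends to zero geometrically along a subsequence of $n$. Exactly Gaussian smearing falls in the first case, but the example below shows that a moderate $n$ then suffices.

Assumption (b) can be relaxed. If the mean of $y$ is a function $G(m)$ holomorphic for ${\rm Re}\,m>0$, the same proof, with $G(m)-G(\Mc)$ in place of $m-\Mc$, shows that $S_1/S_0$ measures $G(\Mc)$. For $G=c\,m^\kappa$ the phase is multiplied by $\kappa$. An unnoticed nonlinearity of this type changes $\Gamma/M\ll1$ by the {\it relative} amount $\kappa-1$, however narrow the resonance is. A general departure $\Delta(m,\lambda)$ of the mean from $c\,m$ adds $\langle\Delta\,\Phi^n\rangle/(cS_0)$ to the ratio in (\ref{main}). An experiment would have to control this term.

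The fermion energies need not be measured at all if $P$ has no transverse component and the errors on the directions are negligible. We use angular reconstruction, which is familiar from calibration studies \cite{HIN,ILD}. Let $\theta_i,\phi_i$ be the laboratory angles of the particles $i=\gamma,+,-$, and $\theta_{ij}$ their opening angles. The three transverse momenta form a triangle. By the law of sines the energies are proportional to $a_i=|\sin(\phi_j-\phi_l)|/\sin\theta_i$, where $j,l$ are the other two particles. Put $d_{ij}=2a_ia_j(1-\cos\theta_{ij})$ and redefine
\begin{equation}
x=\frac{\sqrt s}{2}\,\frac{d_{\gamma+}+d_{\gamma-}}{d_{\gamma+}+d_{\gamma-}+d_{+-}},\qquad
y=\frac{\sqrt{d_{+-}}}{a_\gamma}\,E_{\rm meas},
\end{equation}
where $E_{\rm meas}$ is the calorimeter reading for the photon. Then
\begin{equation}
x=\frac{\sqrt s}{2}\Big(1-\frac{m^2}{P^2}\Big)=\frac{\sqrt s\;P\cdot\ell}{P^2}\,E,\qquad y=m\,\frac{E_{\rm meas}}{E}.
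\end{equation}
The first relation is (a) with $\beta=\nu=0$, and the calorimeter fluctuations are no longer part of $\lambda$. The second gives (b) whenever the mean of $E_{\rm meas}$ is $cE$. So (\ref{main}) holds with the photon energy as the only measured energy. Collinear radiation from the final fermions changes neither $x$ nor $y$.

For $N$ independent events the pole is estimated by
\begin{equation}
\widehat M-\frac i2\,\widehat\Gamma=\frac{\sum_j y_j\,\Phi(x_j)^n}{c\,\sum_j\Phi(x_j)^n}. \label{est}
\end{equation}
The difference between (\ref{est}) and $R=S_1/(cS_0)$ is $\sum_j(y_j/c-R)\Phi(x_j)^n/\sum_j\Phi(x_j)^n$, and the terms of the numerator have zero mean. If $y$ has finite variance in the window, the central limit theorem gives asymptotic statistical errors that satisfy
\begin{equation}
(\delta M)^2+\frac{(\delta\Gamma)^2}{4}=\frac VN,\qquad V=\frac{\big\langle\,|y/c-R|^2\,|\Phi|^{2n}\big\rangle}{|S_0|^2}. \label{var}
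\end{equation}
The quantity $V$ can also be evaluated directly from the data.

To see the size of these errors we now take a Lorentzian line,
\begin{equation}
C_g(m-M)=\frac{g/\pi}{(m-M)^2+g^2},\qquad g=\Gamma/2,
\end{equation}
and linearize (\ref{kin}) around the nominal peak $x_0=(s-M^2)/(2\sqrt s)$. The photon then measures $u=M-(x-x_0)\sqrt s/M=m+\tau$, where we take the error $\tau$ to be independent of $m$. In these units $w$ and $b$ become $W=w\sqrt s/M$ and $B=b\sqrt s/M$, and $\Phi=1/[1+i(u-M)/B]$. These simplifications are not needed for (\ref{main}).

Even in this setting, the photon spectrum alone does not fix $\Gamma$. Let $T$ be the distribution of $\tau$, with $|\tau|\le\tau_0$, and take any $0<d<g$. Split $C_d$ into its parts $C^{\rm in}$ and $C^{\rm out}$ inside and outside an interval $[-\Lambda,\Lambda]$, with $\Lambda>W+\tau_0$. Since $C_g=C_{g-d}*C_d$,
\begin{equation}
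C_g*T=C_{g-d}*(C^{\rm in}*T)+C_{g-d}*C^{\rm out}*T . \label{nogo}
\end{equation}
The first term is a line of width $\Gamma-2d$, seen with a bounded error that has the same mean as $\tau$. The second is a positive superposition of Lorentzians centred outside the window. It is an admissible background, of total weight less than $2d/(\pi\Lambda)$. Every width between $0$ and $\Gamma$ therefore reproduces the spectrum exactly. The same argument applies to the pair mass distribution alone. For example, a change of 2 GeV in $\Gamma$ is hidden by an additional smearing that moves fewer than $5\%$ of the events by more than 13 GeV.

For the ratio (\ref{main}), on the other hand, $|h_\lambda\,dx|=(g/\pi)\,|dm|/|m-\Mc^*|$. On the semicircle $u=M+We^{-it}$ one has $|m-\Mc^*|\ge g+W\sin t$, whatever the value of $\tau$. Using $\sin t\ge2t/\pi$ on $[0,\pi/2]$, we find that without background
\begin{equation}
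K\le\frac g\pi\int_0^\pi\frac{W\,dt}{g+W\sin t}\le g\ln\Big(1+\frac Wg\Big) \label{Kb}
\end{equation}
for every distribution of $\tau$. The bias of the width thus obeys
\begin{equation}
\frac{|\Delta\Gamma|}{\Gamma}\le\frac{\rho^{\,n}}{|S_0|}\,\ln\Big(1+\frac Wg\Big). \label{bias}
\end{equation}
It vanishes as $W\to\infty$. In that limit the relation also follows from the identity of ref.~\cite{SCH}.

In (\ref{var}) we neglect the small difference between $R$ and $\Mc$, and use $|m-\Mc|^2\,C_g=g/\pi$. If the resolution of $y/c$ is at most $\sigma_y$, then
\begin{equation}
V\le\frac{gBI_n+\sigma_y^2}{|S_0|^2},\qquad I_n=\frac1\pi\int_{-\infty}^{\infty}\frac{dt}{(1+t^2)^n}=4^{1-n}\binom{2n-2}{n-1}. \label{Vb}
\end{equation}
For an ideal beam and detector and $W\to\infty$, the choice $n=1$, $B=g$ gives $S_0=1/2$ and $V=4g^2$. This is the Cram\'er--Rao bound, since the Fisher information of a Lorentzian is $1/(2g^2)$ for each of $M$ and $g$. In the ideal case the method therefore loses no precision.

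It remains to bound $S_0$ from below. Let $\tau$ be the sum of a Gaussian error of standard deviation $\sigma$ and an independent shift due to energy loss. Suppose that the shift is zero with probability $r$, and otherwise has any convex decreasing density on the positive axis. Such a density is a positive superposition of triangles $\max(a-t,0)$, whose cosine transforms $(1-\cos\omega a)/\omega^2$ are nonnegative. Hence ${\rm Re}\,\langle e^{-i\omega\tau}\rangle\ge r\,e^{-\sigma^2\omega^2/2}$. We write
\begin{equation}
\Phi^n=\frac{B^n}{(n-1)!}\int_0^\infty d\omega\,\omega^{n-1}e^{-B\omega}\,e^{-i\omega(u-M)},
\end{equation}
use $\langle e^{-i\omega(m-M)}\rangle=e^{-g\omega}$, and apply Jensen's inequality to the Gaussian factor. This gives
\begin{equation}
|S_0|\ge r\Big(1+\frac gB\Big)^{-n}\exp\Big[-\frac{n(n+1)\,\sigma^2}{2(B+g)^2}\Big]-\rho^{\,n}, \label{S0}
\end{equation}
where the last term accounts for the events outside the window.

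Table 1 evaluates these bounds for the benchmark of ref.~\cite{ALM}, with $\sqrt s=1$ TeV, $M=800$ GeV and $x_0=180$ GeV. The $E_6$ models used there are now excluded at this mass \cite{ATL}, and we take their widths only for comparison. The calorimeter resolution of that paper, $1\%+12\%/\sqrt{E/{\rm GeV}}$, read as a standard deviation, gives $\sigma=4.3$ GeV. The corresponding full width, 10 GeV, exceeds all the natural widths in the table. We take $w=120$ GeV, $b=60$ GeV and $n=10$, so that $W=150$ GeV, $B=75$ GeV and $\rho^{\,n}=3.2\times10^{-4}$.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline\hline
Model & $\Gamma$ (GeV) & $|S_0|\ge$ & $|\Delta\Gamma|/\Gamma\le$ & $\delta\Gamma$ (GeV) $\le$\\ \hline\hline
$\chi$ & 9.6 & 0.45 & $0.25\%$ & 0.30\\ \hline
$\eta$ & 4.8 & 0.61 & $0.22\%$ & 0.22\\ \hline
$\psi$ & 4.0 & 0.64 & $0.22\%$ & 0.21\\ \hline
narrower line & 1.0 & 0.78 & $0.24\%$ & 0.17\\ \hline
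\end{tabular}
\end{center}
\caption{Bias $\Delta\Gamma$ and statistical error $\delta\Gamma$ for $r=1$, $\sigma_y=20$ GeV and $N=10^5$. The entries are values of the closed expressions (\ref{bias}), (\ref{Vb}) and (\ref{S0}).}
\end{table}

For $r<1$ the last two columns grow approximately as $1/r$, whatever the shape of the convex tail. Background requires a slightly larger $n$. A flat continuum with mean pair mass $u$, and with as many events in the window as there are in the line, adds at most $\pi(W+g)/2$ to $K$ when densities are normalized to the line. For the $\chi$ model, $n=14$ then gives $|S_0|\ge0.309$ and $|\Delta\Gamma|/\Gamma\le0.23\%$ with no background subtraction. The values of $\sigma$, $\sigma_y$ and $r$ enter only these error estimates. The estimator (\ref{est}) does not use them.

\section{Conclusions}

The hard photon spectrum determines the $Z^{\prime}$ width only to the extent that the beam and detector responses are known, as (\ref{nogo}) shows. We have removed this requirement by using the photon energy to weight a second mass measurement, which may have poor resolution. The ratio (\ref{est}) gives $M-i\Gamma/2$ with the error bound (\ref{main}). In a Lorentzian example based on ref.~\cite{ALM}, the bias of the width is at most $0.25\%$, even for a line ten times narrower than the instrumental peak.

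The method requires a mean response that is linear, or of known form, and $M$ requires the usual calibration of the scale $c$. Invisible decays provide no second measurement and are not covered. We have not included virtual corrections or the interference between additional initial- and final-state radiation. Assumptions (a)--(c) have not been tested in a detector simulation. If the response is known accurately, a likelihood fit will generally have a smaller statistical error, and (\ref{est}) then provides an independent check of it.

The derivation does not depend on the $Z^{\prime}$ couplings or on the luminosity spectrum. It applies to any lepton collider, with a final flavour different from that of the beams, and should be most useful at machines with strong beamstrahlung.

\end{document}
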